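\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rT}{\mathrm T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Vol}{Vol}

\title[Closed curves and asymptotic distances]{Closed curves of small action and asymptotic distances of convex Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sorrentino and Viterbo. For a fiberwise convex Hamiltonian on $\rT^*\T^n$, the asymptotic $\gamma$-distance from the identity is given by Mather's minimal action $\beta(0)$, whereas the asymptotic Hofer distance on the disc bundle can be strictly larger. Symplectic homogenization is not used. It is replaced by the Fenchel inequality along one closed curve and a displacement argument.
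\end{abstract}

\maketitle

\section{Introduction}

The long time behaviour of a convex Hamiltonian flow on $\rT^*\T^n$ can be measured in two ways. Aubry--Mather theory provides the number $\beta_H(0)$, the least average action of a motion with zero rotation vector. Symplectic topology provides the speed at which the flow, truncated to a compact invariant domain, moves away from the identity, either for the Hofer distance \cite{Hofer} or for the $\gamma$-distance \cite{V92}.

Siburg \cite{Siburg} showed that on the unit disc bundle the Hofer speed is at least $\beta_H(0)$, and asked whether the two always agree. Sorrentino and Viterbo \cite{SV} proved that $\beta_H(0)$ is exactly the $\gamma$-speed, and used the Calabi invariant to answer the question in the negative. Their proof of the equality rests on symplectic homogenization \cite{Vhom}. It needs the existence of the homogenized Hamiltonian, the identification of its extrema with asymptotic spectral invariants, its additivity on commuting Hamiltonians, and its coincidence with Mather's $\alpha$-function. Monzner, Vichery and Zapolsky \cite{MVZ} later gave a Floer theoretic approach to homogenization, which yields the lower bounds for the distances.

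Here we prove these results (Theorem \ref{main}, Proposition \ref{disc} and Theorem \ref{strict}) directly from the basic properties of the invariants of \cite{V92}. The difficult half is the upper bound for $\gamma$. Our observation is that a closed curve $x(t)$ of almost minimal action defines a loop of translations of the torus, and that the Fenchel inequality compares the Hamiltonian of this loop with $H$ on the fiber over $x(t)$. Control on this one fiber is enough, because a compact set that misses a fiber is displaceable.

The other ingredients are borrowed. The lower bounds for $\gamma$ follow the ideas of \cite{Siburg,IS,MVZ}. Displacement away from a fiber appears in \cite{Contreras,AB}. Neglecting displaceable and stably displaceable sets is a method of Entov and Polterovich \cite{EP}, and the suspension of a Hamiltonian loop is used as in Polterovich \cite{Pol}. That subcritical energy levels should be displaceable is one of the paradigms of \cite{CFP}; we prove and use a stable version of it on the torus. The use of the Calabi invariant is that of \cite{SV}.

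One point of interpretation should be stated at once. In the strict inequality, Hofer's infimum is taken over Hamiltonians confined to a region of finite volume, as it is in Siburg's question and in the proof given in \cite{SV}. We allow any such region. We do not claim the strict inequality for unrestricted supports, the convention written in \cite[Section 2]{SV}: with that convention the example of \cite{SV} gives equality, and so does ours (Remark \ref{ambient}). The other results hold with either convention.

\section{Two distances on the group of Hamiltonian diffeomorphisms}

Let $\T^n=\R^n/\Z^n$. The flow $\varphi_F^t$ of a Hamiltonian $F(q,p,t)$ on $\rT^*\T^n$ is defined by $\dot q=\partial_pF$, $\dot p=-\partial_qF$, and the \emph{action} of an orbit is $\int (F\,dt-p\,dq)$. We write $\Ham_0$ for the group of time-one maps of smooth compactly supported Hamiltonians.

A compact set $C$ is \emph{displaceable} if $\theta(C)\cap C=\emptyset$ for some $\theta\in\Ham_0$. Any complete Hamiltonian isotopy may be used to displace $C$, since it can be cut off outside the trace of $C$.

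\subsection{The Hofer distance}

For an open set $W\subset \rT^*\T^n$, put
$$
d^H_W(\id,\psi):=\inf\Big\{\int_0^1\Osc F_t\,dt:\ F \text{ compactly supported in } W,\ \varphi_F^1=\psi\Big\},
$$
where $\Osc=\max-\min$. The asymptotic distance is $d^H_{W,\infty}(\id,\psi):=\lim_k \frac1k d^H_W(\id,\psi^k)$. Both quantities decrease when $W$ grows.

\subsection{The $\gamma$-distance}

Let $\psi\in\Ham_0$ have the lift $(q,p)\mapsto(Q,P)$ to $\R^{2n}$. Its graph $\{(q,P;\,p-P,\,Q-q)\}$ compactifies to a Lagrangian submanifold of $\rT^*(\T^n\times S^n)$. This has a generating function quadratic at infinity, normalized to have critical value $0$ at infinity. The min-max values of the unit class and of the top class are denoted by $c_-(\psi)$ and $c_+(\psi)$, and
$$
\gamma(\id,\psi):=c_+(\psi)-c_-(\psi),\qquad \gamma_\infty(\id,\psi):=\lim_k\tfrac1k\gamma(\id,\psi^k).
$$
We abbreviate $c_\pm(F,T):=c_\pm(\varphi_F^T)$. The following standard properties are all that we need. They come from \cite[Sections 4 and 5]{V92}; for the setting of $\rT^*\T^n$ see also \cite[Section 2.4]{Allais} and the preliminary section on generating functions in \cite{Vhom}.

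\begin{Prop}[Viterbo]\label{basic}
Let $F,G$ be smooth and compactly supported.
\begin{enumerate}
\item $c_-(\psi)\le0\le c_+(\psi)$, and both vanish if and only if $\psi=\id$.
\item Each of $c_\pm(F,T)$ is the action of a contractible closed orbit of $F$ on $[0,T]$. These actions form a set of measure zero.
\item $\int_0^T\min(F_t-G_t)\,dt\le c_\pm(F,T)-c_\pm(G,T)\le\int_0^T\max(F_t-G_t)\,dt$.
\item Let $(s,\tau)$ be the coordinates of $\rT^*\T$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The Hamiltonian $\chi(\tau)F(q,p,t)$ on $\rT^*\T^{n+1}$ satisfies $c_-(\chi F,T)\le c_-(F,T)$.
\end{enumerate}
\end{Prop}

Property (4) is an instance of the reduction inequality \cite[Proposition 5.1]{V92}. Indeed, the flow of $\chi F$ preserves $\tau$ and equals $\varphi_F^t\times\id$ near $\tau=0$. Its generating function therefore restricts over $\{s=\tau=0\}\simeq\T^n\times S^n$ to one for $\varphi_F^T$, and restriction can only raise the min-max value of the unit class.

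By (3), $\gamma\le d^H_W$ for every $W$. Also by (3), $c_\pm(F,T)$ extends by uniform approximation to continuous compactly supported $F$, and (3) and (4) remain true. By (1) and (3), $c_+(F,T)=0$ whenever $F\le0$.

\subsection{Elementary estimates for $c_-$}

The next three lemmas are well known. We include their proofs.

\begin{Lem}\label{graph}
Let $F\le 0$ be continuous, compactly supported and periodic in time. If $F<-a<0$ at all times on the graph of a smooth closed $1$-form $\eta$, then $c_-(F,k)\le-ka$ for all $k\ge1$.
\end{Lem}

\begin{proof}
Let $b$ be smooth, with $b(0)=1$, $b'<0$ on $[0,\delta)$ and $b=0$ on $[\delta,\infty)$. For small $\delta$ we have $F\le G:=-a\,b(\|p-\eta(q)\|^2)$. Along an orbit of $G$, both $p-\eta(q)$ and $\dot q$ are constant. So the contractible closed orbits are stationary, with action $-ka$ or $0$. Since $c_+(G,k)=0$ and $\varphi_G^k\ne\id$, properties (1) and (2) give $c_-(G,k)=-ka$. Now apply (3).
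\end{proof}

\begin{Lem}\label{energy}
If a compact set $C$ is displaceable, there is a constant $E$ such that $c_-(F,T)\ge-E$ for all $T\geq 0$ and all continuous $F$ supported in $C$.
\end{Lem}

\begin{proof}
We may assume that $F$ is smooth. Let $\theta=\varphi_\Theta^1$ displace $C$. Then $\theta\varphi_F^t$ has no fixed point in $C$, and $F$ vanishes outside $C$. Hence the set of actions in (2) is the same for $\theta\varphi_F^t$ as for $\theta$. The continuous function $t\mapsto c_-(\theta\varphi_F^t)$ takes values in this null set, so it is constant. By (3), composing with $\theta$ changes $c_-$ by at most $\|\Theta\|_{C^0}$. Thus $E=2\|\Theta\|_{C^0}$ works.
\end{proof}

\begin{Lem}\label{fiber}
Let $C,C'\subset\rT^*\T^n$ be compact, with $C$ disjoint from some fiber. Then $\theta(C)\cap C'=\emptyset$ for some $\theta\in\Ham_0$.
\end{Lem}

\begin{proof}
Take a Morse function on $\T^n$ and move its critical points off the projection of $C$ by a diffeomorphism. If $w$ is the resulting function, the Hamiltonian map $(q,p)\mapsto(q,p+\lambda\,dw(q))$ sends $C$ off $C'$ for large $\lambda$.
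\end{proof}

\section{Minimal action of convex Hamiltonians}

A Hamiltonian $H:\rT^*\T^n\times\T\to\R$ is \emph{Tonelli} if it is $C^2$, has positive definite Hessian in $p$, is superlinear in $p$ and has a complete flow. Its Lagrangian is
$$
L(q,v,t)=\max_p\big(\langle p,v\rangle-H(q,p,t)\big).
$$
The number $\beta_H(0)$ is the minimum of $\int L\,d\mu$ over the invariant probability measures with zero rotation vector. It equals $-\min\alpha_H$, where $\alpha_H$ is the convex conjugate of Mather's function $\beta_H$. We use three classical facts.

\begin{itemize}
\item[(M1)] A contractible $k$-periodic orbit satisfies $\int_0^kL\,dt\ge k\beta_H(0)$, since it carries an invariant measure with zero rotation vector.
\item[(M2)] The minimum of $\int_0^mL(x,\dot x,t)\,dt$ over curves $x:[0,m]\to\R^n$ with $x(0)=x(m)=0$ is $m\beta_H(0)+o(m)$ as $m\to\infty$ (Mather \cite[Proposition 1]{Mather}).
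\item[(M3)] If $H$ is autonomous, then $-\beta_H(0)=\inf_\eta\max_qH(q,\eta(q))$, where $\eta$ ranges over smooth closed $1$-forms (Contreras, Iturriaga, Paternain and Paternain \cite{CIPP}).
\end{itemize}

Both upper bounds for $\gamma$ will come from the following form of (M2).

\begin{Lem}\label{curve}
For every $a>\beta_H(0)$ there are an integer $m\ge1$ and smooth $m$-periodic maps $x:\R\to\R^n$ and $u:\R\to\R$ such that
\begin{equation}\label{key}
\langle p,\dot x(t)\rangle-\dot u(t)<H(x(t),p,t)+a\qquad\text{for all } p \text{ and } t. \tag{$*$}
\end{equation}
\end{Lem}

\begin{proof}
Take a minimizer in (M2) with $m$ large and smooth it as a closed curve. We obtain a smooth $m$-periodic $x$ for which $\ell(t):=L(x(t),\dot x(t),t)$ has mean $\bar\ell<a$. Let $\dot u$ be a smooth $m$-periodic function of mean zero, uniformly close to $\ell-\bar\ell$. Then $\ell<a+\dot u$. By the definition of $L$ we also have $\langle p,\dot x\rangle-\ell\le H(x,p,t)$, and \eqref{key} follows.
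\end{proof}

\section{Main results}

A Tonelli Hamiltonian has to be truncated before its distances from the identity make sense. Let $H$ be autonomous, with time-one map $\varphi$, and let $S_r=\{H\le r\}$. In \cite{SV} one uses smoothings $H_{r,\varepsilon}$ of $\min(H,r)$, which converge to it uniformly, and lets $\varepsilon\to0$. By Proposition \ref{basic}(3) this amounts to setting
$$
c_{\pm,\infty}(\varphi;S_r):=r+\lim_{k\to\infty}\tfrac1k\,c_\pm\big(\min(H-r,0),k\big)
$$
and $\gamma_\infty(\id,\varphi;S_r):=c_{+,\infty}(\varphi;S_r)-c_{-,\infty}(\varphi;S_r)$. For $W\supset S_r$, the Hofer distances are defined by the same approximation. The errors at time $k$ are $O(k\varepsilon)$, so the order of the limits in $k$ and $\varepsilon$ does not matter.

\begin{Teo}[{\cite[Theorem 5.1 and Corollary 5.2]{SV}}]\label{main}
Let $H$ be an autonomous Tonelli Hamiltonian on $\rT^*\T^n$ and let $r>\min\alpha_H$. Then $c_{+,\infty}(\varphi;S_r)=r$ and $c_{-,\infty}(\varphi;S_r)=-\beta_H(0)$. Consequently, for every open $W\supset S_r$,
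$$
d^H_{W,\infty}(\id,\varphi;S_r)\ \ge\ \gamma_\infty(\id,\varphi;S_r)=r+\beta_H(0).
$$
\end{Teo}

Next let $B=\{\|p\|\le1\}\subset\rT^*\T^n$. Siburg's class $\cH_S$ consists of the Hamiltonians $H:B\times\T\to\R$ that vanish on $\partial B$ and have a smooth Tonelli extension $K$ depending only on $t$ and $\|p\|^2$ outside $B$. One sets $\beta_H(0):=\beta_K(0)$. The invariants of $\varphi=\varphi_H^1$ are defined as above, using $\min(K,0)$, which is $H$ extended by zero.

\begin{Prop}[{\cite[Proposition 5.3]{SV}}]\label{disc}
Let $H\in\cH_S$. Then $c_{+,\infty}(\varphi)=0$ and $c_{-,\infty}(\varphi)=-\beta_H(0)$. Consequently, for every open $W\supset B$,
$$
d^H_{W,\infty}(\id,\varphi)\ \ge\ \gamma_\infty(\id,\varphi)=\beta_H(0).
$$
\end{Prop}

The inequality can be strict, and by an arbitrarily large factor.

\begin{Teo}[{cf.\ \cite[Theorem 5.5 and Corollary 5.6]{SV}}]\label{strict}
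For every $\delta\in(0,1)$ there is an autonomous $H\in\cH_S$ such that, for every open $W\supset B$ of finite volume,
$$
\gamma_\infty(\id,\varphi)=\beta_H(0)=\delta
\qquad\text{and}\qquad
d^H_{W,\infty}(\id,\varphi)\ge\frac{\Vol(B)}{(n+2)\Vol(W)}.
$$
\end{Teo}

Siburg's distance on $B$ dominates every $d^H_W$ (Remark \ref{intrinsic}). Any $\delta<1/(n+2)$ therefore gives a negative answer to his question.

\subsection{Proof of Theorem \ref{main}}

Replacing $H$ by $H-r$ adds $r$ to $\beta_H(0)$. So we may assume that $r=0$ and $\beta:=\beta_H(0)>0$. Put $F=\min(H,0)$. Then $c_+(F,k)=0$. By (M3), Lemma \ref{graph} applies with every $a\in(0,\beta)$, so $c_-(F,k)\le-k\beta$.

For the opposite bound, fix $a>\beta$, put $U=\{H\le-a\}$, and take $m,x,u$ from Lemma \ref{curve}. We work in $\rT^*\T^n\times\rT^*(\R/m\Z)$, which is $\rT^*\T^{n+1}$ after a linear symplectic rescaling of $(s,\tau)$. We claim that
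$$
A:=U\times(\R/m\Z)\times\{0\}
$$
is displaceable. The time-one map of the Hamiltonian $u(s)-\langle p,x(s)\rangle$ is
$$
\Psi(q,p,s,\tau)=\big(q-x(s),\ p,\ s,\ \tau+\langle p,\dot x(s)\rangle-\dot u(s)\big).
$$
A point of $\Psi(A)$ with first coordinate $0$ comes from a point with $(x(s),p)\in U$. By \eqref{key}, its last coordinate is negative. Hence the projection of $\Psi(A)\cap\{\tau=0\}$ to $\rT^*\T^n$ is a compact set that misses the fiber over $0$. By Lemma \ref{fiber}, some $\theta$ moves this set off $U$. Since $\theta\times\id$ preserves $\tau$, the map $(\theta\times\id)\circ\Psi$ displaces $A$, as claimed.

By compactness, $U\times(\R/m\Z)\times[-\varepsilon,\varepsilon]$ is displaceable for some $\varepsilon>0$. The function $F_1=\min(H+a,0)$ is supported in $U$, and $F\ge F_1-a$. Take $\chi(\tau)$ supported in $[-\varepsilon,\varepsilon]$ and equal to $1$ near $0$. Proposition \ref{basic}(3), (4) and Lemma \ref{energy} give
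$$
c_-(F,k)\ \ge\ -ka+c_-(F_1,k)\ \ge\ -ka+c_-(\chi F_1,k)\ \ge\ -ka-E,
$$
with $E$ independent of $k$. As $a>\beta$ was arbitrary, $c_-(F,k)/k\to-\beta$. \qed

\subsection{Proof of Proposition \ref{disc}}

By strict convexity, $K<0$ for $\|p\|<1$ and $K\ge0$ for $\|p\|\ge1$. In particular $\beta:=\beta_H(0)>0$, because $L(q,v,t)\ge-K(q,0,t)$. Put $F_0=\min(K,0)$, so that $c_+(F_0,k)=0$. We approximate $F_0$ by $F=\chi(p)K$, where $\chi:\R^n\to[0,1]$ is smooth, compactly supported and equal to $1$ on the unit ball. As the support of $\chi$ shrinks to that ball, $F\to F_0$ uniformly.

Fix $k$. Lemma \ref{graph} with $\eta=0$ gives $c_-(F_0,k)<0$, so $c_-(F,k)<0$ when $F$ is close to $F_0$. In the invariant region $\|p\|\ge1$ the momentum is conserved, so a contractible closed orbit there has action $\int F\,dt\ge0$. Thus $c_-(F,k)$ is the action of a contractible closed orbit of $K$ inside $B$. This action is $-\int_0^kL\,dt\le-k\beta$, by (M1). In the limit, $c_-(F_0,k)\le-k\beta$.

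For the opposite bound, fix $\chi$ and $a>\beta$, and apply Lemma \ref{curve} to $K$. Set
$$
P(p,t)=\chi(p)\big(\langle p,\dot x(t)\rangle-\dot u(t)\big).
$$
This Hamiltonian is independent of $q$ and has mean zero in $t$. Its flow therefore preserves $p$ and is $m$-periodic. On $B$ the flow is the translation by $x(t)-x(0)$. The isotopy $(\varphi_P^t)^{-1}\varphi_F^t$ is generated by the $m$-periodic, compactly supported Hamiltonian $G_t=(F_t-P_t)\circ\varphi_P^t$. In particular $\varphi_G^k=\varphi_F^k$ whenever $m$ divides $k$.

On the fiber over $x(0)$ we have
$$
G(x(0),p,t)=\chi(p)\big(K(x(t),p,t)-\langle p,\dot x(t)\rangle+\dot u(t)\big)>-a .
$$
The equality holds for $\|p\|\le1$ because $\varphi_P^t$ is then the translation, and for $\|p\|\ge1$ because $K$ is then independent of $q$. The inequality follows from \eqref{key} and $a>0$.

By compactness, $G>-a$ above a neighborhood $V$ of $x(0)$. Let $b:\T^n\to[0,1]$ be smooth, equal to $0$ near $x(0)$ and to $1$ outside $V$. Then $G\ge bG-a$, and $bG$ is supported in a compact set that misses a fiber. Lemmas \ref{fiber} and \ref{energy} give, for all multiples $k$ of $m$,
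$$
c_-(F,k)=c_-(G,k)\ \ge\ -ka+c_-(bG,k)\ \ge\ -ka-E .
$$
By Proposition \ref{basic}(3), the same bound holds for all $k$ with a larger $E$. Hence
$$
\liminf_{k\to\infty}\tfrac1k\, c_-(F_0,k)\ge-a-\|F-F_0\|_{C^0}.
$$
Letting $a\to\beta$ and $F\to F_0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{strict}}

Choose a smooth convex function $g$ with $g'>0$, $g(0)=-\delta$ and $g(s)=s-1$ for $s\ge1$. Choose a smooth $b:\T^n\to[0,1]$ with $b(0)=1$ and $\int b\le\frac12$. The Hamiltonian
$$
H(q,p)=b(q)\,g(\|p\|^2)+(1-b(q))\,(\|p\|^2-1)
$$
is Tonelli and equals $\|p\|^2-1$ for $\|p\|\ge1$, so it defines an element of $\cH_S$. We have $L(q,v)\ge-H(q,0)\ge\delta$, with equality at the equilibrium $(0,0)$. So $\beta_H(0)=\delta$, and $\gamma_\infty(\id,\varphi)=\delta$ by Proposition \ref{disc}.

For compactly supported $F$, the Calabi invariant $\int_0^1\!\int F\,dq\,dp\,dt$ depends only on $\varphi_F^1$ \cite[Section 10.3]{MS}. If $F$ is supported in $W$, its absolute value is at most $\Vol(W)\int_0^1\Osc F_t\,dt$. Apply this to the time-$k$ maps of the smoothings of $\min(H,0)$ and pass to the limit. Since $g\le0$ on $[0,1]$, we get
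$$
\Vol(W)\,d^H_W(\id,\varphi^k)\ \ge\ k\int_B(-H)\ \ge\ \frac k2\int_{\|p\|\le1}(1-\|p\|^2)\,dp\ =\ \frac{k\Vol(B)}{n+2}.
$$
Dividing by $k$ proves the theorem. \qed

\medskip

We close with two remarks on the choice of $W$. They are not used in the three proofs above.

\begin{Rem}\label{intrinsic}
Siburg's distance is the infimum of $\int_0^1\Osc_BK'_t\,dt$ over the smooth, not necessarily convex, Hamiltonians $K'$ that vanish on $\partial B$, depend only on $t$ and $\|p\|^2$ outside $B$, and generate $\varphi$ on $B$. It is at least $d^H_W(\id,\varphi)$ for every open $W\supset B$.

To see this, put $h(p)=\int_0^1(K-K')\,dt$ for $\|p\|\ge1$. The lift of $(\varphi^1_{K'})^{-1}\varphi^1_K$ translates $q$ by $\nabla h(p)$ for $\|p\|\ge1$, and by a constant integer vector for $\|p\|\le1$. That vector is zero because $\nabla h$ is odd. So $h$ extends smoothly by zero, and $\varphi^1_{\chi K}=\varphi^1_{\chi K'}\varphi^1_{\chi h}$. As the support of $\chi$ shrinks to the unit ball, $\Osc(\chi h)\to0$ and $\Osc(\chi K'_t)\to\Osc_BK'_t$, which proves the claim.
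\end{Rem}

\begin{Rem}\label{ambient}
The Calabi estimate needs a bound on the volume of the supports of all competing Hamiltonians, both here and in \cite[Section 5.3]{SV}. For $W=\rT^*\T^n$, our example and the example $\kappa(q)(\|p\|^2-1)$ of \cite{SV} both satisfy $d^H_{W,\infty}(\id,\varphi)=\beta_H(0)$. This follows from Sikorav's trick (see \cite{PS,KZ}).

Indeed, in both examples $H\ge-\beta_H(0)$ on some fiber. For $a>\beta_H(0)$ the support of $F_1=\min(H+a,0)$ misses that fiber. Given $N$, Lemma \ref{fiber} provides $\theta_1,\dots,\theta_N\in\Ham_0$ that send this support to pairwise disjoint sets. After smoothing $F_1$, the map $\varphi_{F_1}^k$ lies within Hofer distance $2\sum_jd^H_W(\id,\theta_j)$ of $\prod_j\theta_j\varphi_{F_1}^{k/N}\theta_j^{-1}$. This product lies within $(k/N)\Osc F_1$ of the identity. As $N$ is arbitrary, the flow of $F_1$ has zero asymptotic distance. Finally $\Osc(\min(H,0)-F_1)\le a$, so $d^H_{W,\infty}(\id,\varphi)\le a$. The lower bound $\beta_H(0)$ is given by Theorem \ref{main}.
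\end{Rem}

\end{document}
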